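\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\newtheorem{main}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}

\title{Quasilinear equations with boundary reaction on manifolds\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive $p$-harmonic functions satisfying $|\nabla u|^{p-2}\partial_\nu u=u^\alpha$ on complete $n$-manifolds with nonnegative Ricci curvature and convex boundary. For the interior Lane--Emden equation, nonnegative Ricci curvature gives a Liouville theorem up to the Sobolev exponent and rigidity at that exponent. We show that both statements fail for the boundary problem whenever $n\ge3$ and $1<p<n$. For $n\ge4p-2$ we find the optimal Liouville exponent: it is the Serrin exponent $(n-1)(p-1)/(n-p)$. For larger $p$ we give explicit upper and lower bounds, which show that the optimal exponent exceeds the Serrin exponent when $n<3p-2$. Rigidity already fails on smooth convex domains of $\R^n$, where the sharp trace inequality can have extremals.
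\end{abstract}

\section{Introduction}

Let $1<p<n$ and $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$. Up to the Sobolev exponent, the positive solutions of the Lane--Emden equation
\begin{equation}\label{eq:LE}
-\Delta_pu=u^\alpha
\end{equation}
on a complete manifold $M^n$ with nonnegative Ricci curvature are now understood. There are none if $\alpha<\frac{np}{n-p}-1$. This is due to Gidas and Spruck \cite{GS} for $p=2$, to Serrin and Zou \cite{SZ} in $\R^n$, and to He, Sun and Wang \cite{HSW1} in general. At the critical exponent, Sun and Wang \cite{SW} asked whether a positive solution forces $M^n$ to be Euclidean. They proved this for a range of $p$, and for all $p$ when the energy is finite, extending \cite{CM,CFP}. The Euclidean classification was then completed by Zhang \cite{Z}, and the rigidity question was settled by He, Sun and Wang \cite{HSW2}. Thus the threshold for \eqref{eq:LE} in the whole class of manifolds is the same as in $\R^n$.

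\subsection{Motivations and geometric background}

The boundary counterpart of \eqref{eq:LE} is
\begin{equation}\label{eq:main}
\Delta_pu=0\quad\text{in }M^n,\qquad |\nabla u|^{p-2}\partial_\nu u=u^\alpha\quad\text{on }\partial M,
\end{equation}
where $\nu$ is the outward unit normal and $\alpha>p-1$. Its Serrin and Sobolev exponents are
\[
\alpha_0=\frac{(n-1)(p-1)}{n-p},\qquad \alpha_S=\frac{n(p-1)}{n-p}.
\]
For $\alpha=\alpha_S$, problem \eqref{eq:main} is the Euler--Lagrange equation of the trace constant
\[
\mathcal S_p(M)=\inf_{u\in C_0^\infty(M)}\frac{\int_M|\nabla u|^p}{\left(\int_{\partial M}|u|^{\alpha_S+1}\right)^{p/(\alpha_S+1)}} .
\]
Here and below, test functions need not vanish on $\partial M$.

On the half-space $\R^n_+$ the known results parallel those for \eqref{eq:LE}. The extremals of $\mathcal S_p(\R^n_+)$ were found by Escobar \cite{E} and Beckner \cite{B} for $p=2$, and by Nazaret \cite{N} for all $p$. For $p=2$, Hu \cite{H} proved that there is no positive solution if $\alpha<\alpha_S$. Li and Zhu \cite{LZ} classified the solutions for $\alpha=\alpha_S$, which are the blow-up profiles of the boundary Yamabe problem.

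On manifolds, the natural hypotheses are nonnegative Ricci curvature and convex boundary. In this class J.~Li \cite{Li} has studied rigidity for the critical equation \eqref{eq:LE} with homogeneous Neumann condition. On compact manifolds with strictly convex boundary, a version of \eqref{eq:main} with $p=2$ and an additional linear term was proposed by X.~Wang \cite{W} and studied in \cite{GHW,Cai}. The results on \eqref{eq:LE} suggest two questions.

\begin{prob}\label{p1}
For which $\alpha$ does \eqref{eq:main} have no positive solution on any complete manifold with nonnegative Ricci curvature and convex boundary? Is this the case for all $\alpha<\alpha_S$?
\end{prob}

\begin{prob}\label{p2}
If such a manifold carries a positive solution with $\alpha=\alpha_S$, must it be a half-space? Is this true at least when the solution is an extremal of $\mathcal S_p(M)$?
\end{prob}

Problem \ref{p2} is the boundary version of \cite[Problem 2]{SW}.

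\subsection{Main results}

\begin{defn}
A smooth, connected, complete Riemannian manifold $M^n$ with nonempty boundary is \emph{admissible} if $\Ric\ge0$ and the second fundamental form $\mathrm{II}(X,Y)=\ip{\nabla_X\nu}{Y}$ is nonnegative. A \emph{positive solution} of \eqref{eq:main} is a positive function $u\in W^{1,p}_{loc}(M)\cap L^\infty_{loc}(M)$ such that
\[
\int_M|\nabla u|^{p-2}\ip{\nabla u}{\nabla\phi}=\int_{\partial M}u^\alpha\phi,\qquad\forall\phi\in C_0^\infty(M).
\]
\end{defn}

Two further exponents appear:
\[
\alpha_1=\alpha_S-\frac{n+p-2}{4(n-p)},\qquad \alpha_2=\alpha_S-\frac{n-2}{4(n-p)} .
\]
The first result is a Liouville theorem. It assumes nothing about the energy or decay of the solution, or about the volume growth of $M$.

\begin{main}\label{T1}
Let $M^n$ be admissible and $1<p<n$. If $p-1<\alpha\le\max\{\alpha_0,\alpha_1\}$, then \eqref{eq:main} has no positive solution.
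\end{main}

The second result is the main one.

\begin{main}\label{T2}
Let $n\ge3$, $1<p<n$ and $\max\{\alpha_0,\alpha_2\}<\alpha<\alpha_S$. There is a smooth complete metric on the closed half-space with nonnegative Ricci curvature, totally geodesic boundary and Euclidean volume growth, for which \eqref{eq:main} has a positive solution with $\nabla u\in L^p$.
\end{main}

The third result answers both parts of Problem \ref{p2} in the negative.

\begin{main}\label{T3}
Let $n\ge3$ and $1<p<n$. There is a smooth unbounded convex domain $\Omega\subset\R^n$, not a half-space, for which $\mathcal S_p(\overline\Omega)$ is positive and is attained by a positive function. A multiple of this function solves \eqref{eq:main} with $\alpha=\alpha_S$.
\end{main}

We have $\alpha_2\le\alpha_0$ exactly when $n\ge4p-2$. In these dimensions the three theorems give the optimal Liouville exponent.

\begin{cor}\label{cor}
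Let $p>1$, $n\ge4p-2$ and $p-1<\alpha\le\alpha_S$. Some admissible $n$-manifold carries a positive solution of \eqref{eq:main} if and only if $\alpha>\alpha_0$.
\end{cor}

For harmonic functions in dimension $n\ge6$ the threshold is therefore $\frac{n-1}{n-2}$, whereas on the half-space it is $\frac n{n-2}$. No part of Hu's theorem beyond the Serrin exponent extends to admissible manifolds.

Some restriction on the dimension is needed in Corollary \ref{cor}, because $\alpha_1>\alpha_0$ when $n<3p-2$. For $n<4p-2$ the range $\max\{\alpha_0,\alpha_1\}<\alpha\le\alpha_2$ is not settled here. For instance, if $p=2$ and $n=3$, the Liouville theorem holds for $\alpha\le\frac94$ and fails for $\frac{11}4<\alpha\le3$.

\subsection{Strategy of proof}

For $\alpha\le\alpha_0$, Theorem \ref{T1} follows from a capacity estimate and the Heintze--Karcher inequality. For $\alpha\le\alpha_1$ we use the vector field method of \cite{GS,SZ} together with the nonlinear Kato inequality of \cite{SW}. Related integral identities were used for $p=2$ on compact manifolds in \cite{GHW,Cai}.

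The manifolds in Theorem \ref{T2} collapse to a ray. At distance $z$ from the tip, the cross-section is a thin lens whose width is proportional to $f(z)$ and whose thickness is proportional to $h(z)$. The limiting equation is
\begin{equation}\label{eq:ode0}
-\left(f^{n-2}h\,|U'|^{p-2}U'\right)'=\Lambda f^{n-2}U^\alpha ,
\end{equation}
and the essential curvature condition is
\begin{equation}\label{eq:riccati}
(n-2)\frac{f''}f+\frac{h''}h\le0 .
\end{equation}
This condition allows $h$ to be convex on an interval. The ratio of boundary area to volume then decreases faster than on a cone, an effect with no analogue for \eqref{eq:LE}.

We give explicit $f$, $h$ and $U$ satisfying \eqref{eq:ode0} and \eqref{eq:riccati}, for which $U$ is a strict local maximizer of the associated constrained problem. The weights are realized by Cheeger deformations \cite{Ch} of rotationally symmetric metrics. The maximizer persists on these manifolds by the argument of Kohn and Sternberg \cite{KS}. At infinity we truncate the nonlinearity in the manner of del Pino and Felmer \cite{dPF}, and remove the truncation with a barrier. Theorem \ref{T3} uses thin cones, and the fact that rounding the edges of a cube costs much more area than volume.

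Section \ref{s2} collects the geometric and pointwise tools, and Section \ref{s3} contains the integral estimates. Section \ref{s4} treats the one-dimensional model, and Section \ref{s5} constructs the metrics. The three theorems are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Let $M^n$ be admissible and noncompact. Fix $o\in\partial M$ and write $r=\mathrm{dist}(o,\cdot)$ and $B_R=\{r<R\}$. We call $u$ a \emph{supersolution} if $\int_M|\nabla u|^{p-2}\ip{\nabla u}{\nabla\phi}\ge0$ for all $0\le\phi\in C_0^\infty(M)$, and a \emph{subsolution} if $-u$ is a supersolution. We put $p'=\frac p{p-1}$ and $p^*=\frac{np}{n-p}$.

\begin{lem}\label{l:comp}
The following hold for all $R>0$, with constants independent of $M$.
\begin{enumerate}[(1)]
\item $R^{-n}\Vol(B_R)$ is nonincreasing, and $r^{-\frac{n-p}{p-1}}$ is a subsolution on $M\setminus\{o\}$.
\item $\Vol(B_{R/2})\le R\Area(\partial M\cap B_R)$.
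\item $\big(\fint_{B_R}|v-\fint_{B_R}v|^{p^*}\big)^{1/p^*}\le CR\big(\fint_{B_R}|\nabla v|^p\big)^{1/p}$.
\item If $u\ge0$ is a supersolution on $M$ and $0<s<\alpha_S$, then $\fint_{B_R}u^s\le C_s(\inf_{B_R}u)^s$.
\end{enumerate}
\end{lem}

These facts are known. An admissible manifold is an $\mathrm{RCD}(0,n)$ space \cite{Han}, so (1) is the Bishop--Gromov and Laplacian comparison \cite{Gi}. Items (3) and (4) follow from volume doubling and the Poincar\'e inequality \cite[Chapters 4 and 8]{BB}. For (2), each point of $B_{R/2}$ lies on a minimizing normal geodesic of length at most $R/2$ starting in $\partial M\cap B_R$. The normal exponential map has Jacobian at most one along such a geodesic \cite{HK}.

A positive solution $u$ is $C^1$ up to the boundary \cite{Lie}, and it is positive there by (4). It is smooth wherever $\nabla u\ne0$. By the boundary condition, this includes a neighborhood of $\partial M$. On $\{\nabla u\ne0\}$ put
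\[
X=|\nabla u|^{p-2}\nabla u,\qquad E=\nabla X,\qquad e=\frac{\nabla u}{|\nabla u|},\qquad P=\frac{|\nabla u|^p}u .
\]
Then $\tr E=0$. By \cite[Lemma 2.1]{SW} and its proof,
\begin{equation}\label{eq:kato}
\tr E^2\ge\frac n{n-1}\ip{Ee}{e}^2,\qquad \tr E^2\ge c_p|E|^2,\qquad \ip{\nabla_XX}{\nabla|X|}\ge0 .
\end{equation}
The last inequality holds because $\ip{Ee'}{e}=(p-1)\ip{Ee}{e'}$ for $e'\perp e$.

\begin{lem}\label{l:boch}
For constants $a,b$ let $Y=u^{1-a}(\nabla_XX-bPX)$. On $\{\nabla u\ne0\}$,
\begin{equation}\label{eq:boch}
\Div Y\ge u^{1-a}\left(\tr E^2-(a-1+p'b)\ip{Ee}{e}P+abP^2\right).
\end{equation}
On $\partial M$, with $X^\top$ the tangential part of $X$,
\begin{equation}\label{eq:bdry}
\ip{\nabla_XX}{\nu}\le X^\top(u^\alpha)-u^\alpha\Div_{\partial M}X^\top .
\end{equation}
\end{lem}

\begin{proof}
Since $\Div X=0$, we have $\Div\nabla_XX=\tr E^2+\Ric(X,X)$. Moreover $\ip{\nabla_XX}{\nabla u}=|\nabla u|^p\ip{Ee}{e}$ and $X(|\nabla u|^p)=p'|\nabla u|^p\ip{Ee}{e}$. This gives \eqref{eq:boch}.

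On the boundary $X=X^\top+u^\alpha\nu$. Hence
\[
\ip{\nabla_{X^\top}X}{\nu}=X^\top(u^\alpha)-\mathrm{II}(X^\top,X^\top),\qquad
\ip{\nabla_\nu X}{\nu}=-\Div_{\partial M}X^\top-u^\alpha\tr\mathrm{II},
\]
and \eqref{eq:bdry} follows.
\end{proof}

\section{Integral inequalities}\label{s3}

In this section $u$ is a positive solution on a noncompact admissible manifold, and
\[
I(R)=\inf_{B_R}u,\qquad \mathcal F(R)=\int_{\partial M\cap B_R}u^\alpha .
\]

\begin{lem}\label{l:flux}
For $R\ge1$,
\begin{equation}\label{eq:flux}
\mathcal F(R)\le CR^{-p}\Vol(B_R)I(R)^{p-1},\qquad cR^{-\frac{n-p}{p-1}}\le I(R)\le CR^{-\frac{p-1}{\alpha-p+1}} .
\end{equation}
Moreover $u\ge cr^{-\frac{n-p}{p-1}}$ on $\{r\ge1\}$.
\end{lem}

\begin{proof}
The lower bounds follow by comparison with the subsolution of Lemma \ref{l:comp}(1). Fix a small $t>0$. Testing the equation with $u^{-t}$ times the $p$-th power of a cutoff gives
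\[
\int_{B_{2R}}|\nabla u|^pu^{-1-t}\le CR^{-p}\int_{B_{4R}}u^{p-1-t}.
\]
Testing with a cutoff and using H\"older's inequality gives
\[
\mathcal F(R)\le\frac CR\Big(\int_{B_{2R}}|\nabla u|^pu^{-1-t}\Big)^{1/p'}\Big(\int_{B_{2R}}u^{(1+t)(p-1)}\Big)^{1/p}.
\]
The first estimate now follows from Lemma \ref{l:comp}(1) and (4). By Lemma \ref{l:comp}(2) we also have $\mathcal F(R)\ge cR^{-1}\Vol(B_R)I(R)^\alpha$. Together these give the upper bound for $I(R)$.
\end{proof}

\begin{prop}\label{p:int}
Let $p>\frac{n+2}3$, $\alpha\le\alpha_1$ and $a=\alpha_S+\frac34$. For $R\ge1$,
\begin{equation}\label{eq:int}
\int_{B_{R/2}}u^{1-a}P^2\le CR^{n-2p}I(R)^{s},\qquad s=2p-1-a=\frac{(p-1)(n-2p)}{n-p}+\frac14 .
\end{equation}
\end{prop}

\begin{proof}
The assumption on $p$ gives $p'<4$, $\alpha_0>\frac14$ and $a-p=\frac{p(p-1)}{n-p}-\frac14>0$. Note that $p'\alpha_0=\alpha_S+1$ and $2\alpha_1=\alpha_S+\alpha_0-\frac12$. For $b=\alpha_0-\frac14$ we compute
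\[
\frac{4n}{n-1}ab-(a-1+p'b)^2=\frac n{4(n-1)}-\frac{(3-p')^2}{16}>0,\qquad b=2\alpha_1+1-a .
\]
Increase $b$ slightly. The discriminant inequality persists, and $b>\max\{0,2\alpha+1-a\}$. By \eqref{eq:kato} and \eqref{eq:boch},
\[
\Div Y\ge cu^{1-a}(|E|^2+P^2).
\]

Let $0\le\eta\le1$ be a Lipschitz cutoff supported in $B_R$, with $\eta=1$ on $B_{R/2}$ and $|\nabla\eta|\le4/R$. Let $\zeta=\zeta_0(|X|/\epsilon)$, where $\zeta_0$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For small $\epsilon$ we have $\zeta=1$ on $\partial M\cap B_R$. We apply the divergence theorem to $\eta^{2p}\zeta^2Y$.

By \eqref{eq:bdry} and an integration by parts on $\partial M$, the boundary term is at most
\[
\int_{\partial M}\eta^{2p}u^{\alpha-a}\left((2\alpha+1-a)\ip{X^\top}{\nabla u}-b|\nabla u|^p\right)+\int_{\partial M}u^{\alpha+1-a}\ip{X^\top}{\nabla\eta^{2p}} .
\]
Since $0\le\ip{X^\top}{\nabla u}\le|\nabla u|^p$, Young's inequality bounds this by $CR^{-p}\int_{\partial M\cap B_R}u^{\alpha+p-a}$.

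In the interior, the last inequality in \eqref{eq:kato} gives
\[
-\ip{Y}{\nabla\zeta^2}\le Cu^{1-a}\zeta|E|P\,\mathbf 1_{\{|X|\le2\epsilon\}} .
\]
Also $|Y|\le Cu^{1-a}(|E|+P)(uP)^{1/p'}$. Thus, for every $t>0$,
\[
|Y||\nabla\eta^{2p}|\le t\eta^{2p}u^{1-a}(|E|^2+P^2)+C_tu^{2p-1-a}|\nabla\eta|^{2p}.
\]
We absorb the terms containing $|E|^2+P^2$ and let $\epsilon\to0$. This yields
\[
\int_{B_{R/2}}u^{1-a}P^2\le CR^{-2p}\int_{B_R}u^s+CR^{-p}I(R)^{p-a}\mathcal F(R).
\]
Since $s<p-1$, we have $\int_{B_R}u^s\le C\Vol(B_R)I(R)^s$. This is Lemma \ref{l:comp}(4) if $s>0$, and is trivial otherwise. Now \eqref{eq:int} follows from \eqref{eq:flux} and $\Vol(B_R)\le CR^n$.
\end{proof}

\section{A one-dimensional model}\label{s4}

In this section and the next, $n,p,\alpha$ are as in Theorem \ref{T2}, and the letters $a,b,s$ are given new meanings. Put
\[
m=n-2,\qquad q=\alpha+1,\qquad d=(n-p)(\alpha_S-\alpha),\qquad \delta=\frac d{p-1}.
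\]
The hypothesis on $\alpha$ says exactly that
\begin{equation}\label{eq:d}
0<\delta<1,\qquad d<\frac m4 .
\end{equation}
Define
\[
\kappa=1+d-\delta,\qquad s=\frac1{1-\delta},\qquad l=\frac{(n-p)s}{p-1},\qquad \tau=\frac{1+d}\kappa,\qquad a=\frac{1+2d}\kappa .
\]
Let $b>0$ be slightly smaller than $b_0=(1-2d/m)/\kappa$, and put $k=mb+\tau$. We parametrize $z\in(0,\infty)$ by $\xi\in(0,1)$ and set
\begin{gather*}
z=\int_0^\xi x^{\tau-1}(1-x)^{-s-1}\,dx,\qquad f=\frac{\xi^b}{(1-\xi)^s},\qquad h=\frac{\xi^a}{(1-\xi)^s},\\
V=f^mh,\qquad A=f^m,\qquad U=(1-\xi)^l .
\end{gather*}
Primes denote derivatives in $z$. Both $f$ and $h$ are increasing, and $h\le f$. Near $0$ we have $z\asymp\xi^\tau$. At infinity, $f\asymp h\asymp z$ and $U\asymp z^{-\frac{n-p}{p-1}}$.

\begin{lem}\label{l:model}
If $b<b_0$ is close enough to $b_0$, the following hold.
\begin{enumerate}[(1)]
\item $V|U'|^{p-1}=l^{p-1}\xi^k$ and $AU^\alpha dz=\xi^{k-1}d\xi$. Thus $U$ solves \eqref{eq:ode0} with $\Lambda=kl^{p-1}$.
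\item $f''<0$, and \eqref{eq:riccati} holds. Near $0$ we have $f''/f\le-cz^{-2}$.
\item $\dfrac\alpha{p-1}\cdot\dfrac k{k+1}\cdot\dfrac l{l+1}<1$.
\item $k(q-p)<q(p-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $U'=-l\xi^{1-\tau}(1-\xi)^{l+s}$. The claims follow from the identities
\[
a=\tau+(\tau-1)(p-1),\qquad (l+s)(p-1)=(n-1)s,\qquad \alpha l=(n-1)s+1 .
\]

(2) Let $N=\xi^\tau(1-\xi)^{-s}\asymp z$. For $w=\xi^t(1-\xi)^{-s}$,
\begin{equation}\label{eq:der}
N\frac{w'}w=t(1-\xi)+s\xi,\qquad N^2\frac{w''}w=t(t-\tau)(1-\xi)^2+s\delta\Big(t-\frac1\kappa\Big)\xi(1-\xi).
\end{equation}
Since $0<b<1/\kappa<\tau$, the statements about $f$ follow. Furthermore,
\[
a+mb_0=\frac{m+1}\kappa,\qquad a(a-\tau)+mb_0(b_0-\tau)=\frac{(m+1)d}{\kappa^2}\Big(\frac{4d}m-1\Big)<0
\]
by \eqref{eq:d}. So for $b$ slightly below $b_0$, both coefficients in $N^2(mf''/f+h''/h)$ are negative.

(3) We have $k<k_0:=(n-1-d)/\kappa$, and
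\[
\frac{k_0+1}{k_0}=\frac{n-\delta}{n-1-d},\qquad \frac{l+1}l=\frac{n-1-d}{n-p},\qquad \frac\alpha{p-1}=\frac{n-\delta}{n-p}.
\]

(4) Since $q=\frac{p(n-1)-d}{n-p}$ and $q-p=\frac{(p-1)(p-\delta)}{n-p}$, it suffices to note that
\[
\kappa\big(p(n-1)-d\big)-(n-1-d)(p-\delta)=d(p-1)(n-\delta)>0 . \qedhere
\]
\end{proof}

By (4), we can fix $\beta>\max\{0,\frac{k-p+1}p\}$ such that
\begin{equation}\label{eq:beta}
q\beta<k,\qquad (q-p)\beta<p-1 .
\end{equation}
Put $\varpi(z)=\xi^{-\beta}(1+z)^{-\frac{n-p}p}$. Near $0$ we have $Vz^{1-p}\asymp\xi^{k-p+1}$ and $zA\asymp\xi^k$. Hence
\begin{equation}\label{eq:sum}
\sum_{i\ge0}\left(V(2^iz)(2^iz)^{1-p}\right)^{-1/p}\le C\varpi(z),\qquad\forall z>0 .
\end{equation}

Since $\alpha>\alpha_0$, we can also fix $\gamma$ with
\begin{equation}\label{eq:gamma}
\frac{n-1}\alpha<\gamma<\frac{n-p}{p-1}.
\end{equation}
Note that $\gamma>\frac{n-p}p$, because $\alpha<\alpha_S$. Let $Z\ge4$ be any number such that $2U\le z^{-\gamma}$ for $z\ge Z$. Define
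\[
g(z,t)=\begin{cases}t_+^\alpha,&z<Z,\\ \min\{t_+,z^{-\gamma}\}^\alpha,&z\ge Z,\end{cases}\qquad G(z,t)=\int_0^tg(z,x)\,dx ,
\]
and
\[
\mathcal E(v)=\int_0^\infty V|v'|^pdz,\qquad \Phi(v)=\int_0^\infty G(z,v)A\,dz .
\]
Let $\mathcal K$ be the set of $v\in W^{1,p}_{loc}(0,\infty)$ with $v(\infty)=0$ and $\mathcal E(v)\le\mathcal E(U)$. By \eqref{eq:sum}, we have $|v|\le C\varpi$ on $\mathcal K$. On this set weak, $L^1_{loc}$ and locally uniform convergence coincide.

The functional $\Phi$ is convex. By \eqref{eq:beta} and \eqref{eq:gamma}, the function $g(z,C\varpi)\varpi A$ is integrable. Therefore $\Phi$ is continuous on $\mathcal K$ for this convergence, and so is its differential $D\Phi$ in the dual norm.

\begin{prop}\label{p:max}
There are a compact interval $J\subset(0,\infty)$ and a number $\varrho>0$ such that $\Phi(v)<\Phi(U)$ for every $v\in\mathcal K\setminus\{U\}$ with $\int_J|v-U|\le\varrho$.
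\end{prop}

\begin{proof}
We use the nonlinear power method (compare \cite{Bo}). If $v\in\mathcal K$ and $v_+\not\equiv0$, then $D\Phi(v)$ has a unique maximum point $Sv$ on $\mathcal K$. By the equality case of H\"older's inequality,
\begin{equation}\label{eq:S}
Sv(z)=c(v)\int_z^\infty\Big(\frac1{V(t)}\int_0^tg(\cdot,v)A\Big)^{\frac1{p-1}}dt ,
\end{equation}
where $c(v)>0$ is determined by $\mathcal E(Sv)=\mathcal E(U)$. Both $S$ and $c$ are continuous, and $SU=U$. By convexity, $\Phi(Sv)\ge\Phi(v)$, with strict inequality unless $Sv=v$.

It suffices to show that $S^iv\to U$ for all $v$ in a neighborhood of $U$ in $\mathcal K$. Indeed, if such a $v$ has $\Phi(v)\ge\Phi(U)$, then $\Phi(S^iv)$ is constant in $i$. Hence $Sv=v$, and so $v=U$.

For functions of $\xi$ introduce the averages
\[
\mathcal A\psi(\xi)=k\int_0^1\psi(t\xi)t^{k-1}dt,\qquad \mathcal B\psi(\xi)=l\int_0^1\psi\big(1-t(1-\xi)\big)t^{l-1}dt .
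\]
By Lemma \ref{l:model}(1), formula \eqref{eq:S} becomes
\begin{equation}\label{eq:S2}
\frac{Sv}U=\mathcal B\chi,\qquad \chi=\frac{(Sv)'}{U'}=\frac{c(v)}{c(U)}\left(\mathcal A\Big[\frac{g(\cdot,v)}{U^\alpha}\Big]\right)^{\frac1{p-1}} .
\end{equation}

\textbf{Step 1: if $v_j\to U$ in $\mathcal K$, then $S^iv_j/U\to1$ uniformly for some fixed $i$.}
Suppose $v_j\le C\xi^{-\beta_1}$ with $0\le\beta_1\le\beta$. By \eqref{eq:S2}, we get $Sv_j\le C\xi^{-\beta_2}$ for any $\beta_2\ge0$ with $\beta_2>\frac{\alpha\beta_1}{p-1}-1$. By \eqref{eq:beta}, each application of $S$ thus lowers the exponent by a fixed amount, until it reaches $0$.

So for some $i$ the functions $w_j=S^{i-1}v_j$ are uniformly bounded, and they converge to $U$. The quotients $g(\cdot,w_j)/U^\alpha$ tend to $1$ pointwise. They are uniformly bounded for $z<Z$. For $z\ge Z$ they are dominated by $z^{-\alpha\gamma}U^{-\alpha}$, which is integrable in $\xi$. Their images under $\mathcal A$ therefore tend to $1$ boundedly, and locally uniformly on $(0,1]$. After raising to the power $\frac1{p-1}$ and applying $\mathcal B$, the convergence is uniform.

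\textbf{Step 2: smallness in a H\"older seminorm.}
By Lemma \ref{l:model}(3), we can choose $\theta\in(0,1)$ such that
\[
\lambda_*:=\frac\alpha{p-1}\cdot\frac k{k+\theta}\cdot\frac l{l+\theta}<1 .
\]
For $\psi>0$ let $[\psi]$ be the $\theta$-H\"older seminorm of $\log\psi$ on $(0,1)$. Suppose $v=U\psi$ with $|\psi-1|\le\epsilon$ small. Then $g(\cdot,v)/U^\alpha=\psi^\alpha$. The identity $\partial_\xi\mathcal A\phi=k(\phi-\mathcal A\phi)/\xi$ gives $|\partial_\xi\chi|\le C\epsilon/\xi$. Hence $|\partial_\xi\mathcal B\chi|\le C\epsilon(1+|\log\xi|)$, and so $[Sv/U]\le C\epsilon$.

\textbf{Step 3: contraction.}
Since $\sup\psi\le e^{[\psi]}\inf\psi$, the definitions give
\[
[\mathcal A\psi]\le\frac k{k+\theta}e^{[\psi]}[\psi],\qquad [\mathcal B\psi]\le\frac l{l+\theta}e^{[\psi]}[\psi].
\]
Also $[\psi^t]=t[\psi]$ for $t>0$. Thus, if $v=U\psi$ with $0<\psi\le2$ and $[\psi]$ small, then
\[
[Sv/U]\le\lambda_*e^{C[\psi]}[\psi],\qquad [\chi]\le C[\psi].
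\]
The normalization $\mathcal E(Sv)=\mathcal E(U)$ forces $\chi$ to take the value $1$. So $|Sv/U-1|\le C[\psi]$, and the estimate can be iterated. Therefore $S^iv/U\to1$ uniformly. With Steps 1 and 2, this proves the proposition.
\end{proof}

\section{Collapsing metrics on the half-space}\label{s5}

\subsection{The metrics}

Write $x=(x',x'')\in\R^{n-2}\times\R^2$, $z=|x|$ and $y=|x''|/z$. Let $\varphi$ be the polar angle of $x''$. The point $(x'/z,y)$ ranges over a hemisphere $\mathbb S^m_+$, and $M=\{x_n\ge0\}$ corresponds to $0\le\varphi\le\pi$.

Let $F(z)$ and $H(z)$ be smooth and positive for $z>0$, with $F=z$ and $H$ constant near $0$. Put
\[
\rho=Fy,\qquad \ell=(\rho^{-2}+H^{-2})^{-1/2},\qquad \mathbf g=dz^2+F^2g_{\mathbb S^m}+\ell^2d\varphi^2 .
\]
Equivalently,
\begin{equation}\label{eq:cheeger}
\mathbf g=dz^2+F^2g_{\mathbb S^{n-1}}-\frac{(\rho^2d\varphi)^2}{\rho^2+H^2}.
\end{equation}
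Since $\rho^2$ and $\rho^2d\varphi$ are smooth, $\mathbf g$ is a smooth complete metric on $\R^n$, and $z$ is the distance from the origin. Reflection in $\{x_n=0\}$ is an isometry, so $\partial M$ is totally geodesic.

We choose three small parameters $\eta$, $z_1$, $\varepsilon$, in this order. Let $\chi_0$ be a fixed cutoff which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Set
\[
H=\varepsilon\eta\tilde h,\qquad \tilde h=\eta+\chi_0(z/z_1)h .
\]
Take $z_1<\eta$ so small that $h(2z_1)\le\eta$ and $mf''/f+\tilde h''/\tilde h\le0$. This is possible by Lemma \ref{l:model}(2). Indeed, on $[z_1,2z_1]$ we have $|\tilde h''|/\tilde h\le Ch(2z_1)/(\eta z^2)$, and elsewhere $\tilde h''/\tilde h$ lies between $0$ and $h''/h$.

For small $\varepsilon$ the graphs of $z$ and $\varepsilon f$ cross at a single positive point $z_\varepsilon<z_1/4$. Smoothing the corner, we obtain a concave increasing function $F$ with
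\[
\tfrac12\min\{z,\varepsilon f\}\le F\le\min\{z,\varepsilon f\},\qquad F=z\ \text{ near }0,\qquad F=\varepsilon f\ \text{ for }z\ge z_1 .
\]

\begin{lem}\label{l:ric}
If $\varepsilon$ is small enough in terms of $\eta$ and $z_1$, then $\Ric_{\mathbf g}\ge0$.
\end{lem}

\begin{proof}
On $\{y>0\}$ the metric is a warped product over $g_B=dz^2+F^2g_{\mathbb S^m}$. Its Ricci tensor equals $\Ric_B-\nabla^2\ell/\ell$ on the base and $-\Delta\ell/\ell$ on the fiber, with no mixed terms. Here derivatives are taken on the base.

The function $\ell$ is concave in $(\rho,H)$. With $w=\rho^2/(\rho^2+H^2)$, this gives
\[
\frac{\nabla^2\ell}\ell\le(1-w)\frac{\nabla^2\rho}\rho+w\frac{\nabla^2H}H .
\]
Put $K=(1-F'^2)/F^2\ge0$. The three tensors involved are diagonal, with the following eigenvalues:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&\Ric_B&\nabla^2\rho/\rho&\nabla^2H/H\\\hline
\text{radial}&-mF''/F&F''/F&H''/H\\
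\text{spherical}&(m-1)K-F''/F&-K&F'H'/(FH)
\end{array}
\end{equation}
So $\Ric_{\mathbf g}$ is bounded below by a diagonal tensor. Its radial entry is
\[
-(1-w)(m+1)\frac{F''}F-w\Big(m\frac{F''}F+\frac{H''}H\Big)\ge0 .
\]
Its spherical and fiber entries are at least
\[
(1-w)K-\frac{|H''|}H-m\frac{|F'H'|}{FH}.
\]
This is nonnegative for $z\le z_1$, where $H$ is constant. For $z\ge z_1$, formula \eqref{eq:der} bounds the two subtracted terms by $Cz^{-2}$. On the other hand, $1-w\ge H^2/(F^2+H^2)\ge c$ and $K\ge c\varepsilon^{-2}z^{-2}$ there. Since $c$ and $C$ do not depend on $\varepsilon$, the lemma follows.
\end{proof}

Choose a sequence of such parameters tending to $0$, and denote the resulting admissible manifolds by $M_j$. Each $M_j$ is bi-Lipschitz to the Euclidean half-space, so it has Euclidean volume growth. From now on, constants do not depend on $j$.

Let $d\lambda$ be the normalized product measure on $\mathbb S^m_+\times[0,\pi]$. Let $d\omega$ be the normalized measure on the unit sphere of $\partial M=\R^{n-1}$. The volume and area measures of $M_j$ are constant multiples of
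\[
d\mu_j=\Big(\frac F\varepsilon\Big)^m\frac\ell{\varepsilon\eta}\,dz\,d\lambda,\qquad d\sigma_j=\Big(\frac F\varepsilon\Big)^mdz\,d\omega ,
\]
and the ratio of the two constants is $\frac\pi2\varepsilon\eta$. The density of $\mu_j$ is at most $f^m(h+\eta)$, and it tends to $V$ locally uniformly on $\{z>0,\ y>0\}$. The density of $\sigma_j$ is at most $A$, with equality for $z\ge z_1$. We write
\[
\mathcal E_j(u)=\int_M|\nabla u|_{\mathbf g}^p\,d\mu_j ,
\]
and let $\mathcal D$ be the completion of $C_0^\infty(M)$ in the norm $\mathcal E_j^{1/p}$. As a set, $\mathcal D$ does not depend on $j$.

\subsection{Uniform estimates}

\begin{lem}\label{l:trace}
Let $u\in\mathcal D$ with $\mathcal E_j(u)\le1$, and let $D_t=\{t/4<z<t\}$ with $t\ge4z_\varepsilon$. Then, with Euclidean averages,
\[
\fint_{D_t}|u|+\Big(\fint_{D_t\cap\partial M}|u|^q\Big)^{1/q}\le C\varpi(t).
\]
If moreover $t\le1$, then $\int_{\{z<t\}}|u|^qd\sigma_j\le C\xi(t)^{k-q\beta}$.
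\end{lem}

\begin{proof}
We may assume $u\in C_0^\infty(M)$. By \eqref{eq:cheeger}, $|\nabla u|_{\mathbf g}$ is at least the length $|Du|$ of the Euclidean gradient. We also have $\ell\ge cy\min\{F,H\}$, and $y\,d\lambda$ is a multiple of the round measure on the hemisphere $\mathbb S^{n-1}_+$.

Hence $d\mu_j\ge cV(z)z^{1-n}dx$ for $z\ge z_\varepsilon$. For $z\le z_\varepsilon$ we have $F\asymp z$ and $H$ is constant, so $d\mu_j\ge cV(z_\varepsilon)z_\varepsilon^{1-n}dx$. It follows that
\[
t^p\fint_{D}|Du|^p\le\frac C{V(t)t^{1-p}},
\]
both for $D=D_t$ with $t\ge4z_\varepsilon$ and for the half-ball $D=\{z<t\}$ with $t=2z_\varepsilon$.

Apply the Euclidean Poincar\'e inequality to the overlapping sets $D,D_{2t},D_{4t},\dots$. By \eqref{eq:sum}, this gives $\fint_D|u|\le C\varpi(t)$. The Euclidean trace inequality gives the same bound for the $L^q$ average on $D\cap\partial M$. Finally,
\[
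\int_{D\cap\partial M}|u|^qd\sigma_j\le CtA(t)\fint_{D\cap\partial M}|u|^q .
\]
Summing over dyadic $t$ and using $q\beta<k$ proves the last assertion.
\end{proof}

\begin{lem}\label{l:barrier}
There are $Z_0,c>0$ such that, for large $j$, there is a smooth function $w_j$ on $\{z\ge Z_0\}\subset M_j$ with $\nabla w_j\in L^p$ and
\[
\tfrac12z^{-\gamma}\le w_j\le z^{-\gamma},\qquad \Delta_pw_j\le0,\qquad |\nabla w_j|^{p-2}\partial_\nu w_j\ge c\varepsilon\eta z^{-(\gamma+1)(p-1)} .
\]
\end{lem}

\begin{proof}
We work on $\{z\ge1\}$, where $F\asymp\varepsilon z$ and $H\asymp\varepsilon\eta z$. The nonzero eigenvalues of $\nabla^2z$ are $F'/F$ and a convex combination of $F'/F$ and $H'/H$. By \eqref{eq:der}, we have $|\nabla^2z|\le C/z$, and $z\Delta z\to n-1$ as $z\to\infty$, uniformly in $j$. Since $(\gamma+1)(p-1)<n-1$,
\[
\Delta_pz^{-\gamma}\le-cz^{-(\gamma+1)(p-1)-1}\qquad\text{for }z\ge Z_0 .
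\]

The function $\zeta=\ell\sin\varphi$ is smooth, and $0\le\zeta\le H$. On $\partial M$ it satisfies $\zeta=0$ and $\partial_\nu\zeta=-1$. Its Hessian equals $\sin\varphi\,\nabla^2\ell$ on the base and $\sin\varphi\,(|\nabla\ell|^2-1)/\ell$ on the fiber, with no mixed terms. We claim that
\[
|\nabla\zeta|\le C,\qquad |\nabla^2\zeta|\le C/H .
\]
As a function of $(\rho,H)$, $\ell$ has bounded first derivatives, and its second derivatives are $O(1/H)$. Also $|\nabla\rho|^2=1-K\rho^2$. With \eqref{eq:table}, this gives $|\nabla\ell|\le C$ and $|\nabla^2\ell|\le C/H$. For the fiber entry, note that $\ell\ge H/\sqrt2$ if $\rho\ge H$. If $\rho\le H$, then $\ell\asymp\rho$ and $|\nabla\ell|^2=1+O(\rho^2/H^2)$. This proves the claim.

Now set $w_j=z^{-\gamma}-tz^{-\gamma-2}H\zeta$. The gradient and Hessian of the second term are $O(tz^{-\gamma-1})$ and $O(tz^{-\gamma-2})$. On $\partial M$ we have $\partial_\nu w_j=tHz^{-\gamma-2}$. All the assertions follow for a small fixed $t>0$.
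\end{proof}

\begin{lem}\label{l:moser}
Let $Z\ge4$ and $D=\{Z/2<z<2Z\}$. Suppose that $0\le u\in\mathcal D$ satisfies
\[
\int|\nabla u|^{p-2}\ip{\nabla u}{\nabla\phi}d\mu_j\le2\Lambda\int u^\alpha\phi\,d\sigma_j\qquad\text{for all }0\le\phi\in C_0^\infty(D),
\]
and that $Z^{p-1}\big(\fint_{D\cap\partial M}u^q\big)^{(q-p)/q}\le1$. Then
\[
\sup_{\{3Z/4<z<3Z/2\}}u^p\le CZ^{-n}\int_Du^pd\mu_j ,
\]
where $C$ is independent of $j$ and $Z$.
\end{lem}

\begin{proof}
This is Moser's iteration, and we only check that its constants are uniform. Let $\chi(z)$ be a cutoff supported in $D$, let $t\ge1$, and put $v=\chi u^t$. Test with $\chi^pu^{1+p(t-1)}$, truncated as usual. H\"older's inequality on the boundary gives
\[
Z^{p-n}\mathcal E_j(v)\le Ct^p\left(Z^{p-n}\int|\chi'|^pu^{tp}d\mu_j+\Big(\fint_{D\cap\partial M}v^q\Big)^{p/q}\right).
\]
The exponent $q$ is subcritical, and $d\mu_j\ge c\,dx$ on $D$. So the Euclidean trace interpolation inequality bounds the last term by
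\[
\epsilon Z^{p-n}\mathcal E_j(v)+C\epsilon^{-C}Z^{-n}\int v^pd\mu_j,\qquad\forall\epsilon\in(0,1).
\]
We absorb the first of these terms. Since $\mu_j(B_{2Z})\asymp Z^n$, Lemma \ref{l:comp}(3) gives
\[
\Big(Z^{-n}\int v^{p^*}d\mu_j\Big)^{p/p^*}\le Ct^CZ^{-n}\int\big(\chi^p+Z^p|\chi'|^p\big)u^{tp}d\mu_j .
\]
Iterating this inequality proves the lemma.
\end{proof}

\section{Liouville and non-rigidity results}\label{s6}

\subsection{The Liouville theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u$ is a positive solution. If $M$ is compact, the test function $1$ gives a contradiction. So let $M$ be noncompact. The two bounds for $I(R)$ in \eqref{eq:flux} force $\alpha\ge\alpha_0$.

\textbf{The case $\alpha=\alpha_0$.} Here \eqref{eq:flux} gives
\[
0<\mathcal F(1)\le\mathcal F(R)\le CR^{-n}\Vol(B_R)\le C,\qquad\forall R\ge1 .
\]
Thus $\int_{\partial M}u^\alpha<\infty$ and $\Vol(B_R)\ge cR^n$. By Lemma \ref{l:comp}(2), $\Area(\partial M\cap B_R)\ge cR^{n-1}$. Since $u^\alpha\ge cr^{1-n}$ on $\{r\ge1\}$, the integral $\int_{\partial M}u^\alpha$ diverges. This is a contradiction.

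\textbf{The case $\alpha_0<\alpha\le\alpha_1$.} Then $p>\frac{n+2}3$, and Proposition \ref{p:int} applies. Let $s$ be as in \eqref{eq:int}. We show that $R^{n-2p}I(R)^s\to0$.

If $s\le0$, the lower bound in \eqref{eq:flux} gives $R^{n-2p}I(R)^s\le CR^{-\frac{n-p}{4(p-1)}}$. If $s>0$, the upper bound reduces the claim to $(p-1)s>(n-2p)(\alpha-p+1)$. This is equivalent to
\[
\frac{p-1}4>(n-2p)(\alpha-\alpha_0).
\]
The last inequality is clear if $n\le2p$. If $n>2p$, it follows from
\[
\alpha-\alpha_0\le\frac{3p-2-n}{4(n-p)}<\frac{p-1}{4(n-p)}.
\]
Letting $R\to\infty$ in \eqref{eq:int} shows that $u$ is constant. This contradicts the boundary condition.
\end{proof}

\subsection{Subcritical solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a large $Z$. The conditions imposed on it below involve only constants that are independent of $j$ and $Z$. Let $g$, $G$, $J$ and $\varrho$ be as in Section \ref{s4}. Put
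\[
\Phi_j(u)=\int_{\partial M}G(z,u)\,d\sigma_j,\qquad \mathcal K_j=\Big\{u\in\mathcal D:\ \mathcal E_j(u)\le\mathcal E(U),\ \int_{\partial M\cap\{z\in J\}}|u-U|\,dz\,d\omega\le\varrho\Big\}.
\]

\textbf{Step 1: maximizers and their limit.}
For small $t>0$, the function $U_t=\min\{U,U(t)\}$ satisfies $\mathcal E_j(U_t)\to\mathcal E(U_t)<\mathcal E(U)$. So $U_t\in\mathcal K_j$ for large $j$. The set $\mathcal K_j$ is weakly compact. The functional $\Phi_j$ is weakly continuous on it, because $q$ is subcritical and Lemma \ref{l:trace} and \eqref{eq:gamma} control the region where $z$ is large. Let $u_j$ maximize $\Phi_j$ on $\mathcal K_j$. Comparing with $U_t$ and letting $t\to0$, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}\Phi_j(u_j)\ge\Phi(U).
\end{equation}

By Lemma \ref{l:trace} and its proof, $u_j$ is bounded in the Euclidean space $W^{1,p}_{loc}(M\setminus\{0\})$. By \eqref{eq:cheeger}, the angular gradient of $u_j$ is at most $F|\nabla u_j|_{\mathbf g}$, so it tends to $0$ in $L^p_{loc}$. Every weak subsequential limit is therefore a function $v(z)$.

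Lower semicontinuity on compact subsets of $\{z>0,\ y>0\}$ gives $\mathcal E(v)\le\mathcal E(U)$. With Lemma \ref{l:trace}, this also gives $v(\infty)=0$, so $v\in\mathcal K$. The traces converge in $L^q_{loc}(\partial M\setminus\{0\})$, so $\int_J|v-U|\le\varrho$. Lemma \ref{l:trace} controls small and large $z$ uniformly in $j$. Hence, along the subsequence,
\begin{equation}\label{eq:conv}
\Phi_j(u_j)\to\Phi(v),\qquad \int g(z,u_j)u_j\,d\sigma_j\to\int_0^\infty g(z,v)vA\,dz .
\end{equation}
By \eqref{eq:liminf} and Proposition \ref{p:max}, $v=U$. So the whole sequence converges to $U$.

\textbf{Step 2: the equation.}
For large $j$ the second constraint in $\mathcal K_j$ is inactive at $u_j$, and $D\Phi_j(u_j)u_j>0$. Hence $\mathcal E_j(u_j)=\mathcal E(U)$, and there is $\Lambda_j>0$ such that
\begin{equation}\label{eq:EL}
\int|\nabla u_j|^{p-2}\ip{\nabla u_j}{\nabla\phi}d\mu_j=\Lambda_j\int g(z,u_j)\phi\,d\sigma_j,\qquad\forall\phi\in\mathcal D .
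\end{equation}
Testing with the negative part of $u_j$ shows that $u_j\ge0$. Testing with $u_j$ and using \eqref{eq:conv} shows that $\Lambda_j\to\Lambda$.

\textbf{Step 3: removal of the truncation.}
Let $D$ be as in Lemma \ref{l:moser}. By Lemma \ref{l:comp}(3) and Lemma \ref{l:trace}, the norms of $u_j$ in $L^{p^*}(D,\mu_j)$ are bounded. Also $u_j\to U$ in measure on $D$, and $d\mu_j\le CV\,dz\,d\lambda$ there. Consequently
\[
\limsup_{j\to\infty}Z^{-n}\int_Du_j^pd\mu_j\le CU(Z/2)^p .
\]
Since $\alpha>\alpha_0$, we have $Z^{p-1}U(Z/2)^{q-p}<1$ when $Z$ is large. So Lemma \ref{l:moser} applies for large $j$. By \eqref{eq:gamma}, if $Z\ge2Z_0$ is large, we obtain
\[
u_j\le CU(Z/2)\le\tfrac12z^{-\gamma}\le w_j\qquad\text{near }\{z=Z\}.
\]

On $\partial M\cap\{z>Z\}$, the normal flux of $u_j$ equals $\frac\pi2\varepsilon\eta\Lambda_jg(z,u_j)$, which is at most $\pi\varepsilon\eta\Lambda z^{-\alpha\gamma}$. We have $\alpha\gamma>n-1>(\gamma+1)(p-1)$. By Lemma \ref{l:barrier}, this flux is at most that of $w_j$ when $Z$ is large. Testing with $(u_j-w_j)_+\mathbf 1_{\{z>Z\}}\in\mathcal D$ gives
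\[
u_j\le w_j\le z^{-\gamma}\qquad\text{on }\{z\ge Z\}.
\]

Thus $g(z,u_j)=u_j^\alpha$ in \eqref{eq:EL}. The function $u_j$ is locally bounded by Moser's iteration, and positive by Lemma \ref{l:comp}(4). Since $\alpha\ne p-1$, a constant multiple of $u_j$ solves \eqref{eq:main} on $M_j$.
\end{proof}

\subsection{Extremals on convex domains}

\begin{proof}[Proof of Theorem \ref{T3}]
Now let $q=\alpha_S+1$, and write points of $\R^n$ as $(z,x)\in\R\times\R^{n-1}$. For a convex body $K\subset\R^{n-1}$ and a function $v\in C_0^\infty(0,\infty)$, put
\[
\mathcal J(K)=\frac{|K|}{|\partial K|^{p/q}},\qquad Q(v)=\frac{\int_0^\infty|v'|^pz^{n-1}dz}{\big(\int_0^\infty|v|^qz^{n-2}dz\big)^{p/q}},\qquad Q_0=\inf Q .
\]
The trace inequality on $\R^n_+$, applied to radial functions, shows that $Q_0>0$. Since $p<n$, the infimum is unchanged if $v$ is allowed to be nonzero at $0$.

\textbf{Step 1: the domain.}
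Replace a cube in $\R^{n-1}$, $n\ge3$, by the union of the balls of radius $t$ that it contains. The volume decreases by $O(t^2)$, and the boundary area decreases by at least $ct$. So $\mathcal J$ increases when $t$ is small. By approximation, there are smooth convex bodies $K_1,K_2$ with
\[
0\in\operatorname{int}K_2,\qquad K_2\subset\operatorname{int}K_1,\qquad \mathcal J(K_1)<\mathcal J(K_2).
\]
Fix $v_0\in C_0^\infty(0,\infty)$ with $\mathcal J(K_1)Q(v_0)<\mathcal J(K_2)Q_0$.

Let $\|\cdot\|_i$ be the gauge of $K_i$. Let $\psi$ be a smooth convex regularized maximum of the three functions $L^{-1}$, $\|x\|_1$ and $\|x\|_2-L$. For large $L$, the section of $\{z>\psi(x)\}$ at height $z$ is $zK_1$ when $z\in\operatorname{supp}v_0$, and $(z+L)K_2$ when $z$ is large. Set
\[
\Omega_\varepsilon=\{z>\psi(x/\varepsilon)\},\qquad C_\varepsilon=\{z\ge\|x/\varepsilon\|_2\},\qquad \vartheta=n-1-\frac{(n-2)p}q>0 .
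\]
The domain $\Omega_\varepsilon$ is a smooth convex Lipschitz epigraph, so its trace constant is positive. Outside a compact set, its closure agrees with a translate of the cone $C_\varepsilon$. Testing with $v_0(z)$ and using the coarea formula gives
\begin{equation}\label{eq:upper}
\mathcal S_p(\overline{\Omega_\varepsilon})\le\varepsilon^\vartheta\mathcal J(K_1)Q(v_0).
\end{equation}

\textbf{Step 2: the cone.}
We claim that, as $\varepsilon\to0$,
\begin{equation}\label{eq:lower}
\mathcal S_p(C_\varepsilon)\ge\varepsilon^\vartheta\big(\mathcal J(K_2)Q_0-o(1)\big).
\end{equation}
Let $u\in C_0^\infty(C_\varepsilon)$ satisfy $\int|\nabla u|^p=\varepsilon^{n-1}$. Put $\tilde u(z,\omega)=u(z,\varepsilon z\omega)$ for $\omega\in K_2$. With norms taken for the measure $z^{n-1}dz\,d\omega$,
\[
\|z^{-1}\nabla_\omega\tilde u\|_p\le\varepsilon,\qquad \|\partial_z\tilde u\|_p\le1+C\varepsilon .
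\]
Let $v(z)$ be the average of $\tilde u(z,\cdot)$ over $K_2$, and let $w=\tilde u-v$. By Jensen's inequality,
\[
|K_2|\int_0^\infty|v'|^pz^{n-1}dz\le(1+C\varepsilon)^p .
\]
The Poincar\'e inequality on $K_2$ gives $\|w/z\|_p\le C\varepsilon$. The Sobolev inequality on the fixed cone $C_1$ gives $\|w\|_{p^*}\le C$.

Apply the $W^{1,1}$ trace inequality on $K_2$ to $|w|^q$. Since $(q-1)p'=p^*$, we obtain
\[
\int_0^\infty\!\!\int_{\partial K_2}|w|^qz^{n-2}\le C\|w\|_{p^*}^{q-1}\left(\|z^{-1}\nabla_\omega w\|_p+\|w/z\|_p\right)\le C\varepsilon .
\]
It follows that
\[
\Big(\int_0^\infty\!\!\int_{\partial K_2}|\tilde u|^qz^{n-2}\Big)^{1/q}\le\frac{1+C\varepsilon}{(\mathcal J(K_2)Q_0)^{1/p}}+C\varepsilon^{1/q}.
\]
The area element of $\partial C_\varepsilon$ is $(1+O(\varepsilon^2))(\varepsilon z)^{n-2}dz$ times that of $\partial K_2$. This proves \eqref{eq:lower}.

\textbf{Step 3: compactness.}
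By \eqref{eq:upper} and \eqref{eq:lower}, we can fix $\varepsilon$ so small that $\Omega=\Omega_\varepsilon$ satisfies
\begin{equation}\label{eq:strict}
S:=\mathcal S_p(\overline\Omega)<\min\{\mathcal S_p(\R^n_+),\ \mathcal S_p(C_\varepsilon)\}.
\end{equation}
Take a nonnegative minimizing sequence whose traces have unit $L^q$ norm. After passing to a subsequence, it has a weak limit $u$.

We use the concentration--compactness principle for traces \cite{Lio,FS}. Let $m_0=\int_{\partial\Omega}u^q$, let $m_i$ ($i\ge1$) be the masses concentrating at boundary points, and let $m_\infty$ be the mass escaping to infinity. Since $\partial\Omega$ is smooth and $\Omega$ is conical at infinity,
\[
1=m_0+\sum_{i\ge1}m_i+m_\infty,\qquad
S\ge Sm_0^{p/q}+\mathcal S_p(\R^n_+)\sum_{i\ge1}m_i^{p/q}+\mathcal S_p(C_\varepsilon)m_\infty^{p/q}.
\]
As $p<q$, \eqref{eq:strict} forces $m_0=1$. So $u$ is an extremal. It is locally bounded by the usual Moser argument for critical growth, and positive by Lemma \ref{l:comp}(4). A multiple of $u$ solves \eqref{eq:main} with $\alpha=\alpha_S$.
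\end{proof}

\end{document}
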